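\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cay}{\overrightarrow{\operatorname{Cay}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Asymptotically Optimal Packings of Hamiltonian Paths and Cycles in Finite Abelian Cayley Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park proved that a Cayley digraph on a finite abelian group with two distinct nonzero generators has two arc-disjoint Hamiltonian paths. We treat generating sets of every size. With $k\ge2$ distinct nonzero generators there are always two such paths, and there are
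\[
        k-O\bigl(k/(\log k)^{1/3}\bigr)
\]
pairwise arc-disjoint Hamiltonian cycles. The implied constant is absolute, and no condition is placed on the group or on the relations among the generators. The bound is asymptotically optimal for both paths and cycles. The exact statements are false: $k$ arc-disjoint Hamiltonian paths need not exist for $k=3$ or $k=5$, and $k$ arc-disjoint Hamiltonian cycles need not exist for any $k\ge2$. The proof joins the cycles of simple cycle covers by sparse switching networks of bounded depth.
\end{abstract}

\section{Introduction}

Every connected Cayley digraph on a finite abelian group has a Hamiltonian path \cite{HS}. A Hamiltonian cycle may fail to exist at outdegree two \cite{Rankin} and at outdegree three \cite{LW}. The packing problem asks how many such paths or cycles can be chosen with no arc in common. For undirected abelian Cayley graphs of even valency, Alspach conjectured a decomposition into Hamiltonian cycles \cite{Alspach}. Directed decompositions are known for special families, among them complete digraphs of order other than four and six \cite{Tillson}, large dense regular robust outexpanders \cite{KO}, and Cartesian powers of a directed cycle of length at least three \cite{ParkTori}.

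Darijani, Miraftab, and Witte Morris \cite{DMM} conjectured that two distinct nonzero generators of a finite abelian group always give two arc-disjoint Hamiltonian paths. Park proved this \cite{Park}, and later extended it to two-generated groups with a normal difference subgroup \cite{ParkNormal}. Both proofs rest on the description of Hamiltonian paths at outdegree two due to Curran and Witte \cite{CW}. We allow arbitrary generating sets and determine the packing number asymptotically.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $G$ be a finite abelian group, and let $S\subseteq G\setminus\{0\}$ be a generating set with $k\ge2$ elements. Then $\Cay(G;S)$ has at least
\[
        k-\frac{C_0k}{(\log k)^{1/3}}
\]
pairwise arc-disjoint Hamiltonian cycles.
\end{theorem}

For small $k$ this bound is empty. A short argument covers that range by extending the two-generator theorem.

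\begin{corollary}\label{cor:paths}
Under the same hypotheses, $\Cay(G;S)$ has at least
$\max\{2,\ k-C_0k/(\log k)^{1/3}\}$
pairwise arc-disjoint Hamiltonian paths.
\end{corollary}

Counting arcs allows at most $k$ cycles and at most $k+1$ paths, so both bounds are asymptotically optimal. In particular, every Cartesian product of $r$ directed cycles has $(1-o(1))r$ arc-disjoint Hamiltonian paths. Question~1.2 of \cite{DMM} asks whether this number tends to infinity.

The natural exact extension of Park's theorem would give $k$ paths from $k$ generators. It is false, and so is its analogue for cycles.

\begin{proposition}[Failure of exact packing]\label{prop:examples}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $k\in\{3,5\}$, infinitely many connected abelian Cayley digraphs of outdegree $k$ do not have $k$ arc-disjoint Hamiltonian paths.
\item For every $k\ge2$, some connected abelian Cayley digraph of outdegree $k$ does not have $k$ arc-disjoint Hamiltonian cycles.
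\end{enumerate}
\end{proposition}

We do not determine whether $k$ paths exist for all sufficiently large $k$.

The proof of Theorem~\ref{thm:main} reserves $o(k)$ generators and builds one Hamiltonian cycle for almost every other generator $s$. If $s$ has large order, we begin with the cycle cover formed by the arcs labelled $s$. Changing one label from $s$ to $t$ forces another change at displacement $t-s$, as in Rankin's arc-forcing argument \cite{Rankin}. Changes must therefore follow closed walks with steps $t-s$. Section~\ref{sec:cables} shows that a bounded number of translates of such a walk, which we call a cable, can merge all cycles that they meet. Section~\ref{sec:placing} places sparse cables through prescribed points. Section~\ref{sec:small} supplies starting covers for generators of small order, and Section~\ref{sec:proof} assembles the cycles. Corollary~\ref{cor:paths} and Proposition~\ref{prop:examples} are proved in Section~\ref{sec:exact}.

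\section{Preliminaries}

Groups are additive and logarithms have base two. The digraph $\Cay(G;S)$ has an arc $x\to x+t$, with \emph{label} $t$, for each $x\in G$ and $t\in S$. A \emph{factor} is a spanning union of vertex-disjoint directed cycles. If $N=-N\subseteq G$, two points are \emph{$N$-close} when their difference lies in $N$.

We use the following known results. The first is needed only for Corollary~\ref{cor:paths}.

\begin{theorem}[Two generators, Park {\cite[Theorem~1.1]{Park}}]\label{input:park}
If $a,b$ are distinct nonzero elements generating a finite abelian group $H$, then $\Cay(H;\{a,b\})$ has two arc-disjoint Hamiltonian paths.
\end{theorem}

\begin{lemma}[Local lemma, Erd\H os--Lov\'asz; see \cite{MR}]\label{input:lll}
Consider finitely many bad events, each determined by at most $c$ members of a family of independent random variables. Suppose that, for each variable, the probabilities of the bad events involving it sum to at most $1/(4c)$. Then some outcome avoids every bad event.
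\end{lemma}

\begin{lemma}[Integral circulations, Hoffman; see \cite{Schrijver}]\label{input:round}
A nonnegative real circulation on a finite digraph can be replaced by an integral circulation in which each arc value, and the total flow through each vertex, is rounded up or down.
\end{lemma}

\begin{lemma}[Spanning paths and trails]\label{input:trail}
A connected Cayley digraph on a nontrivial finite abelian group, possibly with repeated generators, has a Hamiltonian path. It also has a closed trail that visits every vertex once or twice.
\end{lemma}

\begin{proof}
The first assertion is in \cite{HS}. Delete the arcs of such a path. In what remains, outdegree exceeds indegree only at the terminal vertex, and the reverse holds only at the initial vertex. Hence there is a path from the former to the latter, which closes the trail.
\end{proof}

We also use the standard factor group principle. If the labels on a Hamiltonian cycle of a quotient sum to a generator of the kernel, then the preimage of that cycle is a Hamiltonian cycle.

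\section{Cables and the merging lemma}\label{sec:cables}

Our basic device is a switching network. Sorting networks were used to link up Hamiltonian cycles by K\"uhn, Lapinskas, Osthus, and Patel \cite{KLOP}. We only need to produce a single cycle, and for that purpose bounded depth is enough.

Products of permutations are read from left to right. Let $\nu\ge2$ be even and put $\Omega=\{u_i,v_i,w_i:i\in\Z_\nu\}$. A \emph{switch} is a cyclic permutation
\[
        (u_0\ x_0\ u_1\ x_1\ \cdots\ u_{\nu-1}\ x_{\nu-1}),
        \qquad x_i\in\{v_i,w_i\},
\]
fixing the rest of $\Omega$. Every switch is odd. Let $\pi_v$ and $\pi_w$ be the switches that use all the $v_i$ and all the $w_i$, respectively.

\begin{lemma}[Bounded-depth switching]\label{lem:switch}
There is an absolute constant $L$ such that, for every permutation $\rho$ of $\Omega$, some product $\pi_1\cdots\pi_L\rho$ is a single cycle on $\Omega$, where each $\pi_j$ is a switch or the identity.
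\end{lemma}

\begin{proof}
Put $n=3\nu$ and identify $u_i,w_i,v_i$ with $3i,3i+1,3i+2$ in $\Z_n$. Then $\theta=\pi_v\pi_w$ is the shift $z\mapsto z+2$. If $\gamma$ is a product of some of the cycles $(3i\ \,3i+1\ \,3i+2)$, then $\gamma\pi_v$ is a switch, so $\gamma\theta$ is a product of two switches. Three successive products of this form reach all three residue classes modulo $3$. Thus six switches realize any product of disjoint cycles $(z\ \,z+1\ \,z+2)$, followed by $\theta^3$.

For $0\le j\le n/2-2$, let $\tau_j$ be an even permutation of $\{2j,\ldots,2j+3\}$. Put
\[
        \alpha=\prod_{j\text{ even}}\tau_j,
        \qquad
        \beta=\prod_{j\text{ odd}}\tau_j.
\]
The two consecutive $3$-cycles on four points generate their alternating group. Hence there is an absolute constant $L_0$ such that $\alpha\beta\theta^{L_0}$ is always a product of $2L_0$ switches. Set $L=2L_0+1$, and choose $\pi_L\in\{1,\pi_v\}$ so that $\rho'=\theta^{L_0}\pi_L\rho$ has the sign of an $n$-cycle. It suffices to choose the $\tau_j$ so that $\alpha\beta\rho'$ has at most two cycles, since the sign then excludes two.

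We prove this for every even $n$ and every $\rho'$ by induction, the case $n=2$ being trivial. The alternating group on four points is $2$-transitive, so we can choose $\tau_0$ such that $\rho'\tau_0$ sends both $0$ and $1$ outside $\{0,1\}$. Let $\rho''$ be the first-return permutation of $\rho'\tau_0$ on $\{2,\ldots,n-1\}$, and write $\alpha=\tau_0\alpha'$. Now $\alpha\beta\rho'$ is conjugate to $\alpha'\beta\rho'\tau_0$. Since $\alpha'$ and $\beta$ fix $0$ and $1$, this has as many cycles as $\alpha'\beta\rho''$. The inverse of the latter is conjugate to $\beta^{-1}\alpha'^{-1}\rho''^{-1}$, to which induction applies.
\end{proof}

\begin{definition}[Cables, tracks, and stacks]
Fix $s\in S$. An \emph{$s$-cable} is given by a closed sequence
\[
        y_{j+1}=y_j+t_j-s,
        \qquad j\in\Z_{2\nu},\quad t_j\in S,
\]
with $\nu$ even, for which the $3\nu$ \emph{points}
\[
        u_i=y_{2i},\qquad v_i=y_{2i+1},\qquad w_i=y_{2i}+t_{2i+1}-s
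\]
are distinct. The $t_j$ are its \emph{letters}, and the $y_j$ form its \emph{spine}. The \emph{outgoing letters} are $t_{2i}$ and $t_{2i+1}$ at $u_i$, the letter $t_{2i+1}$ at $v_i$, and the letter $t_{2i}$ at $w_i$.

A \emph{track} is a directed path $\Theta$ with some distinguished arcs labelled $s$. Their tails, in order, are its \emph{marks}. If the paths $z+\Theta$, for $z$ a point of the cable, are vertex-disjoint, their union is a \emph{stack}.
\end{definition}

Suppose that a factor contains a stack. To \emph{apply a switch $\pi$ at a mark $h$} is to replace each arc $z+h\to z+h+s$ by
\[
        z+h\to\pi(z)+h+s.
\]
If $\pi$ moves $z$, the new label is an outgoing letter at $z$. The heads have only been permuted, so the result is a factor.

Given a factor and some stacks in it, call two vertices \emph{linked} if they are equivalent under the relation generated by lying on a common cycle and lying in a common stack.

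\begin{lemma}[Merging]\label{lem:merge}
Suppose that a factor contains arc-disjoint stacks with $L$ marks each, and that all vertices are linked. Then applying suitable switches at these marks gives a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Take one stack, with marks $h_1,\ldots,h_L$. Let $\rho$ be the first-return permutation of the factor on the vertices $z+h_1$, viewed as a permutation of the cable points. Applying $\pi_j$ at $h_j$ for all $j$ changes it to $\pi_1\cdots\pi_L\rho$. Every cycle through a vertex of the stack still contains some $z+h_1$. By Lemma~\ref{lem:switch}, we can therefore merge all cycles meeting this stack into one. The other cycles and stacks are unchanged. Treat the stacks in turn.
\end{proof}

\section{Placing the cables}\label{sec:placing}

Several generators $s$ will share one set $V$ of letters. Write $\Delta_s=\gen{V-s}$. Every $s$-cable with letters in $V$ lies in a coset of $\Delta_s$.

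\begin{definition}[Specifications]
Let $I,V\subseteq S$. A \emph{specification} consists of the following data.
\begin{enumerate}[label=(\alph*)]
\item A list of \emph{requests} $(s,Y)$, where $s\in I$ and $Y$ is a coset of $\Delta_s$. No pair is listed more than twice.
\item A family of points of $G$, called \emph{pins}. Each pin is either \emph{free} or assigned to one request whose coset contains it. An assigned pin may be \emph{flagged}.
\item A partition of the pins into \emph{clusters} of size at most three. No request receives two pins from one cluster.
\end{enumerate}
It is \emph{$N$-separated} if pins from different clusters are never $N$-close.
\end{definition}

\begin{proposition}[Cable placement]\label{prop:place}
There is an absolute integer $C$ with the following property. Let $Z\ge C$. Let $I,U\subseteq S$ and $\mathcal O\subseteq G$ have at most $Z$ elements each, with $0\in\mathcal O$. Put $F=\mathcal O-\mathcal O$, and assume that $(U-I)\cap F=\varnothing$. Let $P\subseteq S$ have at least $Z^C$ elements.

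Then there are a set $V$ and a symmetric set $N\supseteq F$ with
\[
        U\subseteq V\subseteq U\cup P,
        \qquad |V\setminus U|\le C\log Z,
        \qquad |N|\le Z^C,
\]
such that the following holds for every $N$-separated specification. Each request $(s,Y)$ can be given an $s$-cable in $Y$, with letters in $V$ and with its pins on its spine, so that:
\begin{enumerate}[label=(\roman*)]
\item If two cable points are $F$-close, they lie on the cables of two different pins of one cluster. If, moreover, these pins are $F$-close and exactly one is flagged, the two points have no outgoing letter in common.
\item A cable point that is $F$-close to a free pin lies on the cable of another pin of the same cluster.
\end{enumerate}
Points of different cables count as two points even if they coincide in $G$.
\end{proposition}

We first find a coarse closed tour for each request, and then perturb it at random. Throughout the proof $Z$ is large and implied constants are absolute.

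\subsection{The letters}

Put $\ell=\lceil26\log Z\rceil$. Greedily choose distinct $a_i,a_i'\in P\setminus(U\cup(I+F))$, for $1\le i\le\ell$, so that the elements $b_i=a_i-a_i'$ have distinct subset sums. For an integer $R\ge1$ put
\[
        B(R)=\Bigl\{\sum_i n_ib_i:|n_i|\le R\Bigr\}.
\]
Then $2^\ell\le|B(R)|\le(2R+1)^\ell$. So the inequality $|B(200R)|>|B(R)|^{7/6}$ cannot hold for all $R=1,200,\ldots,200^j$ when $j$ is a large absolute constant. Fix $R=O(1)$ with
\begin{equation}\label{eq:doubling}
        D:=\frac{|B(200R)|}{|B(R)|}\le|B(R)|^{1/6}.
\end{equation}

Put $J=28R\ell+1$ and $\Lambda=18J+20$. Let $\mathcal P$ be the set of all sums
\[
        \sum_i(n_ia_i+n_i'a_i')+u+js
\]
with $|n_i|,|n_i'|\le100R$, $u\in U\cup(-U)\cup\{0\}$, $|j|\le\Lambda$, and $s\in I$. It is symmetric and has size $Z^{O(1)}$. Choose five further disjoint sets $\Phi_1,\ldots,\Phi_5\subseteq P$, each of $3J+4$ \emph{fresh} labels, so that
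\begin{equation}\label{eq:fresh}
        \sum_{f\text{ fresh}}\varepsilon_ff\notin F+F+\mathcal P+\mathcal P
        \qquad\text{whenever the }\varepsilon_f\in\{-1,0,1\}\text{ are not all zero}.
\end{equation}
This can be done greedily, since each choice excludes only $Z^{O(1)}$ values.

Let $V$ consist of $U$, the $a_i$ and $a_i'$, and the fresh labels. Let $\Sigma$ be the set of all signed sums in \eqref{eq:fresh}, together with zero, and put
\[
        N=F+F+\mathcal P+\mathcal P+\Sigma+\Sigma.
\]
The required size bounds hold for a suitable $C$.

\subsection{A tour of cells}

Choose a maximal set of \emph{centres} $x\in G$ whose translates $x+B(R)$ are disjoint. By maximality, $G$ has a partition into cells $X_x$ with
\[
        x+B(R)\subseteq X_x\subseteq x+B(2R).
\]
Fix a request $(s,Y)$. The coset $Y$ is a union of cells. For each \emph{kind} $\kappa\in V\cup\{*\}$ define a displacement by
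\[
        g_*=\sum_{f\text{ fresh}}(f-s)+42R\sum_i(a_i+a_i'-2s),
        \qquad
        g_t=\begin{cases}g_*-(t-s),&t\text{ fresh},\\ g_*+(t-s),&\text{otherwise}.\end{cases}
\]
These elements generate $\Delta_s$. Join centres $x,x'\in Y$ by an arc of kind $\kappa$ and weight
\[
        \frac{\#\{(y,y')\in X_x\times X_{x'}:y'-y-g_\kappa\in B(6R)\}}{|B(R)|^2}.
\]
The total weights entering and leaving $x$ both equal $(|V|+1)|X_x||B(6R)|/|B(R)|^2$, which is at most $2ZD^2$. A positive weight implies
\begin{equation}\label{eq:support}
        x'-x-g_\kappa\in B(10R).
\end{equation}
If $X_x+g_\kappa$ meets $X_{x'}$, then $x'-x-g_\kappa\in B(4R)$. In that case every pair in $(x+B(R))\times(x'+B(R))$ is counted, so the weight is at least one. These arcs connect all centres in $Y$.

Lemma~\ref{input:round} now gives a connected Eulerian multidigraph on these centres. Traverse an Euler tour four times. The resulting closed walk satisfies \eqref{eq:support} at every step, and visits each centre in $Y$ at least once and at most $12ZD^2$ times.

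Replace each visit to a centre $x$ by a \emph{station} $x+d$. The pins of the request lie in different cells, because $B(4R)\subseteq N$. Make each pin the station of one visit to its cell, so that $d\in B(2R)$, and let that station inherit any flag. For every other visit, choose $d$ uniformly from $B(R)$. For each step of the walk, also choose $e$ uniformly from $B(R)$. All choices, over all requests, are independent.

\subsection{Routes between stations}

For $b\in B(14R)$, fix a representation $b=\sum n_ib_i$ with $|n_i|\le14R$. Let $\omega(b)$ be the word that lists, for $i=1,\ldots,\ell$ in turn, $14R+n_i$ letters $a_i$ and $14R-n_i$ letters $a_i'$.

A step of kind $\kappa$ from $x+d$ to $x'+d'$ becomes a word, called a \emph{route}, with three phases:
\[
\begin{array}{c|l|l}
\text{phase}&\text{fresh letters}&\text{other letters}\\ \hline
1&\Phi_1,\text{ or }\Phi_2\text{ if the first station is flagged}&\omega(e)\\
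2&\text{the three remaining sets }\Phi_i&\omega(x'+d'-x-d-g_\kappa)\\
3&\Phi_3,\text{ or }\Phi_4\text{ if the last station is flagged}&\omega(-e)
\end{array}
\]
The middle word is defined by \eqref{eq:support}. If $\kappa$ is fresh, omit it. If $\kappa\in V$ is not fresh, append it to the other letters of phase~2. In each phase, list the fresh letters in a fixed order, and insert the other letters after the third, sixth, ninth, and subsequent such positions.

Each phase then begins and ends with three fresh letters, and nonfresh letters are at least four positions apart. A route has at most $\Lambda$ letters, and its steps $t-s$ sum to $x'+d'-x-d$. Its length depends only on $\kappa$. The routes therefore form a closed spine through all the stations, of length divisible by four. This defines the points $u_i,v_i,w_i$. Their distinctness will follow from (i).

Say that a point \emph{lies in a route} if it is reached from the first station of that route using only letters of the route. Say that it is \emph{anchored at a station} if its displacement from that station involves only letters of the two adjacent phases. A point anchored at $x+d$ has the form
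\begin{equation}\label{eq:anchor}
        x+d+(\text{a function of the adjacent variables }e).
\end{equation}
Every unanchored point lies in one route and has the form
\begin{equation}\label{eq:middle}
        x+e+(\text{a function of }d,d').
\end{equation}
A point depends on a variable $e$ only if it lies in the corresponding route.

\subsection{Excluding collisions}

First take two formally different points that lie in one route or are anchored at one station. Their difference is a sum of terms $\pm(t_j-s)$ over a nonempty set of positions. Successive positions in this set differ by at most three, and no fresh label occurs twice. If a fresh label occurs, \eqref{eq:fresh} shows that the difference is not in $F$. Otherwise there is just one term, and it is not in $F$ by the hypothesis on $U$ and the choice of $a_i,a_i'$. Such points are never $F$-close.

Next take $F$-close points anchored at two different pins. Those pins are $N$-close, so they belong to one cluster. Suppose that the pins are $F$-close and exactly one is flagged. The fresh letters next to one pin come from $\Phi_1\cup\Phi_3$, and those next to the other come from $\Phi_2\cup\Phi_4$. By \eqref{eq:fresh}, neither displacement involves a fresh letter. The two points are thus the pins themselves, and their outgoing letters lie in $\Phi_1$ and $\Phi_2$, respectively. This agrees with (i). Similarly, if a point anchored at a pin is $F$-close to a free pin, the two pins belong to one cluster, as in (ii).

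For every remaining pair of points, declare it a bad event that they are $F$-close. Do the same for each free pin paired with a point not anchored at a pin. By \eqref{eq:anchor} and \eqref{eq:middle}, in each such pair one member is translated by a uniform variable on which the other does not depend. Each bad event therefore has probability at most $Z^2/|B(R)|$. It involves at most six variables.

To count events, charge $u_i$ to the route containing $t_{2i}$, and charge $v_i,w_i$ to the route containing $t_{2i+1}$. A point charged to a route from the centre $x$ always lies in
\[
        x+c+B(86R),
\]
where $c$ is determined by its \emph{type}. The type records $s$, $\kappa$, the two flags, the position of the point in the route, whether it is on the spine, and the last letter of the preceding route. There are at most $Z^5$ types.

A translate of $B(172R)$ contains at most $D$ centres. Each centre starts at most $24ZD^2$ routes for each $s$. Hence a given point can be $F$-close to at most
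\[
        Z^5\cdot Z^2\cdot D\cdot24ZD^2\le Z^9D^3
\]
other points. The free pins to which it can be $F$-close are mutually $N$-close, so there are at most three of them. Each variable affects $O(\Lambda)\le Z$ points. By \eqref{eq:doubling}, the bad events involving one variable have total probability at most
\[
        \frac{2Z^{12}D^3}{|B(R)|}\le\frac{2Z^{12}}{2^{\ell/2}}\le\frac2Z.
\]
Lemma~\ref{input:lll} completes the proof of Proposition~\ref{prop:place}.\qed

\section{Generators of small order}\label{sec:small}

Translation by an element of small order has cycles too short for our construction. We combine such generators in blocks.

Let $q\ge2$ divide $r$. Call $\{a_1,\ldots,a_n\}$ \emph{$(r,q)$-toral} if
\[
        \sum_i n_ia_i=0
        \quad\Longleftrightarrow\quad
        q\mid n_i\text{ for all }i\ \text{ and }\ r\mid\sum_i n_i.
\]
Equivalently, $a_1$ has order $r$, each $a_i-a_1$ with $i\ge2$ has order $q$, and these $n$ elements generate a direct sum. The definition is symmetric in the $a_i$ and passes to subsets.

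\begin{lemma}[Finding toral sets]\label{lem:toral}
Let $Q\ge2$ and $Y=Q^{n+1}$. Any set of at least $QY^{1+\log Q}$ elements of order at most $Q$ contains a toral set of size $n$.
\end{lemma}

\begin{proof}
At least $Y^{1+\log Q}$ of the elements have a common order $r$. Let $q$ be the least divisor of $r$ such that $x\mapsto qx$ is constant on some set $X$ of at least $Y^{1+\log q}$ of them. The divisor $r$ qualifies, and $1$ does not.

Choose $a_1\in X$. Suppose that $a_1,\ldots,a_j\in X$ form an $(r,q)$-toral set, where $j<n$. They generate a subgroup $H$ with $|H|\le Q^n$. For $x\in X$ we have $q(x-a_1)=0$. If some $x-a_1$ has order exactly $q$ modulo $H$, take $a_{j+1}=x$. Otherwise each $x\in X$ has $q'x\in H$ for a proper divisor $q'$ of $q$. Then at least $|X|/Y\ge Y^{1+\log q'}$ elements share both $q'$ and the value $q'x$. This contradicts the choice of $q$.
\end{proof}

The next two proofs use coordinate splitting, as in Park's work on directed tori \cite{ParkTori}. For $r=q\ge3$, the existence of the decomposition in the next lemma is a special case of the theorem proved there.

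\begin{lemma}[Doubling]\label{lem:double}
Let $T$ be toral, with $d=|T|$ a power of two. Then $\Cay(\gen T;T)$ decomposes into Hamiltonian cycles, each of which uses every label on at least a fraction $d^{-3}$ of its arcs.
\end{lemma}

\begin{proof}
The case $d=1$ is clear. Take a decomposition for $a_1,\ldots,a_d$, and double every arc and every cycle. We introduce the new labels $a_1',\ldots,a_d'$ one at a time. Throughout, the cycles come in pairs that use the two copies of the same doubled arcs.

Introducing $a_i'$ adds the direct summand $\gen{a_i'-a_i}\cong\Z_q$ to the group. Suppose that a pair uses $\nu$ doubled arcs labelled $a_i$. The toral relations give $q\mid\nu$. Choose $c$ coprime to $\nu$ with $\nu/6\le c\le\nu/2$; one of $1$, $(\nu-1)/2$, $\nu/2-1$, $\nu/2-2$ works. Give the label $a_i'$ to the first cycle at $c$ of these places, and to the second cycle at the others. Their label sums become $\pm c(a_i'-a_i)$, so both lift to Hamiltonian cycles.

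Passing from $d$ to $2d$ labels reduces the least frequency by a factor of at most $6<2^3$.
\end{proof}

\begin{lemma}[Packing with tracks and a forbidden arc]\label{lem:flexible}
Let $T$ be an $(r,q)$-toral set of size $dm$, where $d$ is a power of two. Let $s\in T$ and $H=\gen T$. Assume that $2\le d,m,q,\lambda\le M$ and $2^d\ge M^{20}$. Then $\Cay(H;T)$ contains vertex-disjoint tracks
\[
        \Theta_{c,j},\qquad 1\le c\le d(m-1),\quad 0\le j\le M,
\]
each with $\lambda$ marks for the label $s$ and at most $8\lambda d^3$ vertices, with the following property. For every arc $e$ there are arc-disjoint Hamiltonian cycles $\sigma_c$ avoiding $e$ such that $\Theta_{c,j}\subseteq\sigma_c$ for all but at most one pair $(c,j)$.
\end{lemma}

\begin{proof}
Partition $T$ into $d$ classes of size $m$, and choose a set $\bar T$ of representatives containing $s$. Sending each label $t$ to its representative $\bar t$ defines a projection of $H$ onto $\bar H=\gen{\bar T}$, where $|\bar H|\ge2^d$. Apply Lemma~\ref{lem:double} to $\bar T$, and assign $m-1$ of the indices $c$, called colours, to each cycle.

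Each cycle contains at least $|\bar H|/(4\lambda d^3)$ vertex-disjoint subpaths with $\lambda$ arcs labelled $s$. At least half of them have at most $8\lambda d^3$ vertices. Choose the tracks of each colour among these subpaths. For each colour $c$ and each $t\in T\setminus\bar T$, also reserve $q$ arcs labelled $\bar t$ on the cycle of $c$. All these choices can be made vertex-disjoint. Indeed, they use at most $18M^7$ vertices, each used vertex excludes at most two candidates, and each choice has at least $M^{16}/8$ candidates.

Over every arc of $\Cay(\bar H;\bar T)$, give its $m-1$ colours distinct labels from the corresponding class. One label is left idle. On a track, give its owner the representative label. On an arc reserved for $(c,t)$, give $c$ the label $\bar t$ and leave $t$ idle. Over the image of $e$, override these rules and leave the label of $e$ idle. This spoils at most one track or one reserved arc.

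Now undo the identifications $t=\bar t$ one at a time. Each step has kernel $\gen{t-\bar t}\cong\Z_q$. For each colour $c$, change $\bar t$ to $t$ on at most $q-1$ arcs lying over unspoiled arcs reserved for $(c,t)$, so that its label sum becomes $t-\bar t$. The cycles remain arc-disjoint and lift to Hamiltonian cycles. No label over a track or over the image of $e$ is changed.
\end{proof}

\section{The packing theorem}\label{sec:proof}

We prove Theorem~\ref{thm:main}. By enlarging $C_0$, we may assume that $k$ is large. A \emph{colour} is the index of one of the Hamiltonian cycles to be constructed.

\subsection{Dividing the generators}

\begin{lemma}[Reserved sets]\label{lem:reserve}
There is a set $A\subseteq S$ with $|A|=k-O(k/\log k)$ that contains $n_0=\lceil2k/\log^3k\rceil$ disjoint sets $U$, each of size at most $3\log k+2$, such that one of the following holds.
\begin{enumerate}[label=(\Roman*)]
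\item Every $U$ satisfies $\gen{U-U}=\gen{A-A}$.
\item Every $U$ satisfies $|\gen{U-U}|\ge k^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $A_0=S$. Build $U_j\subseteq A_j$ from a single element by adding elements that enlarge $\gen{U_j-U_j}$. Stop when this group equals $\gen{A_j-A_j}$ or has order at least $k^3$. Each addition at least doubles the order. Put $A_{j+1}=A_j\setminus U_j$.

The sequence $\min\{k^3,|\gen{A_j-A_j}|\}$ is nonincreasing and takes $O(\log k)$ values. Within $O(n_0\log k)$ steps it is constant for $n_0$ consecutive steps. Take the sets $U_j$ of this run, and let $A$ be its first set $A_j$.
\end{proof}

Set aside these sets $U$, and a further pool $P\subseteq A$ of $\lceil k/\log k\rceil$ labels. With $L$ and $C$ from Lemma~\ref{lem:switch} and Proposition~\ref{prop:place}, put
\[
\begin{gathered}
        m=\lceil(\log k)^{1/3}\rceil,\qquad \lambda=2L+2,\qquad C'=2C+5,\\
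        Z_1=\lceil\log^4k\rceil,\qquad Q=Z_1^{C'},\qquad M=Q^{20}.
\end{gathered}
\]
Let $d$ be the least power of two with $2^d\ge M^{20}$, and put
\[
        Z_2=Q^{2dm},\qquad n=\lceil C'\log Z_2\rceil,\qquad g=\lceil n/d\rceil.
\]
Thus $d=O(\log\log k)$, $n=O(m(\log\log k)^2)$, and $Z_1,Z_2=k^{o(1)}$.

We divide the remaining labels of $A$ into \emph{units}. A unit has a set $T$ of \emph{main labels}, a \emph{base label} $s\in T$, two subgroups $H,W$, a set $\mathcal O_s$, and some colours.

\medskip\noindent\emph{Long units.}
Each label $s$ of order greater than $Q$ forms a unit with one colour $c$. Here $T=\{s\}$, $H=0$, and $W=\gen s$. Its track $\Theta_{c,0}$ is the path $0,s,\ldots,\lambda s$, with every arc distinguished. Let $\mathcal O_s$ be the vertex set of this path.

\medskip\noindent\emph{Short units.}
From the labels of order at most $Q$, repeatedly remove toral sets of size $n+gdm$. By Lemma~\ref{lem:toral}, the number left over is at most
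\[
        \exp\bigl(O(m^2(\log\log k)^4)\bigr)=k^{o(1)}.
\]
Split each toral set into a set $X$ of $n$ \emph{auxiliary labels} and $g$ sets $T$ of size $dm$. Each $T$, with any base label $s\in T$, forms a unit. It has the $d(m-1)$ colours and the tracks of Lemma~\ref{lem:flexible}. Put
\[
        H=\gen T,\qquad W=\gen{X-s}\cong\Z_q^n.
\]
We use $X-s$ as the coordinate basis of $W$. Let $\mathcal O_s$ consist of all $h+w$ with $h\in H$ and with $w\in W$ having at most four nonzero coordinates.

\medskip
For either kind of unit, $K=H\oplus W$ contains all its main and auxiliary labels.

Group the long units into \emph{teams} having between $\log^3k$ and $2\log^3k$ labels. Do the same, separately, with whole toral sets, and discard the incomplete remainders. Auxiliary labels and idle labels each cost at most a fraction $1/m$ of the total. After discarding further teams if necessary, the number $p$ of colours satisfies
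\begin{equation}\label{eq:p}
        k-O(k/m)\le p\le k-k/m.
\end{equation}
It remains to find a Hamiltonian cycle for each colour, with no arc used twice.

For a team, let $I$ be its set of base labels and put $\mathcal O=\bigcup_{s\in I}\mathcal O_s$. Let $Z=Z_1$ for a team of long units and $Z=Z_2$ otherwise. Then the team has at most $Z$ colours, $|\mathcal O|\le Z$, and each of its units satisfies
\begin{equation}\label{eq:sizes}
        |H|\le Z,\qquad |W|\ge Z^{C'}.
\end{equation}
There are at most $k/\log^3k$ teams, and for each team at most $Z^3$ reserved sets meet $I+\mathcal O-\mathcal O$. So each team can take its own set $U$ satisfying the hypothesis of Proposition~\ref{prop:place}.

Apply that proposition to the teams in turn, using the unused part of $P$. Each team takes at most $\log k$ labels from the pool, so most of the pool always remains. This gives each team its sets $V$, $F$, and $N$. Every label belongs to at most one team, as a main label, an auxiliary label, or a member of $V$. We have $\Delta_s=\gen{A-A}$ in case (I), and $|\Delta_s|\ge k^3$ in case (II). In both cases $|\Delta_s|\ge|A|$.

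\subsection{Requests and pins}

Fix a unit with base label $s$. Put
\[
        S_s=S\setminus(\Delta_s+K),
        \qquad
        \Gamma=\Delta_s+\gen{S_s-s}.
\]
Then $\Gamma+K=G$. The cosets of $\Gamma$ inside $\Gamma+W$ are the \emph{levels} of the unit.

In each level, Lemma~\ref{input:trail} gives a closed trail that visits every coset of $\Delta_s$ once or twice. Its steps are $t-s$ with $t\in S_s$, and steps with different labels $t$ count as different arcs. Make one request $(s,Y)$ for each visit to a coset $Y$. If $\Gamma=\Delta_s$, make one request for each level, with no steps. For a long unit, $\Gamma+W=G$, so its requests cover $G$.

\medskip\noindent\emph{Connector pins.}
For each colour $c$ of the unit, let $h_c$ be mark number $L+2$ of $\Theta_{c,0}$. For each such colour and each trail step $Y\to Y+t-s$, we shall choose a point $y\in Y$. The arc
\[
        y+h_c\to y+h_c+t
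\]
is a \emph{connector} of colour $c$. Assign the \emph{exit pin} $y$ and the \emph{entry pin} $y+t-s$ to the two requests joined by this step.

If $t$ belongs to a team, also give that team the pin $y+h_c$. If $t$ is the base label of a long unit, flag this pin and assign it to a request of that unit. Otherwise leave it free. The pins that one connector gives to one team form a cluster.

\medskip\noindent\emph{Sheet pins.}
In each coset of $K$, choose one coset of $W$ contained in $\Gamma+W$, and call it a \emph{sheet}. Let $\mathcal M$ be the union of the sheets. Every coset of $H$ contains exactly one point of $\mathcal M$. All intersections of a sheet with a level have the same size. Hence every level contains at least
\begin{equation}\label{eq:level}
        |\Gamma|/|H|\ge|A|/Z\ge Z^{C'}
\end{equation}
points of $\mathcal M$.

Choose a uniformly random pin in each sheet. Next list the levels as $\Gamma_1,\Gamma_2,\ldots$, and choose $w_i\in W$ with $\Gamma_{i+1}=\Gamma_i+w_i$. For each consecutive pair, choose independent uniform elements $y\in\mathcal M\cap\Gamma_i$, $y'\in\mathcal M\cap\Gamma_{i+1}$, and $w\in W$. Add the four pins
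\begin{equation}\label{eq:four}
        y,\qquad y+w,\qquad y'+w-w_i,\qquad y'.
\end{equation}
The first two share a sheet, the middle two share a level, and the last two share a sheet. All the pins of this paragraph are called \emph{sheet pins}. Each is a cluster by itself, and is assigned to a request of the unit whose coset contains it.

\begin{lemma}[Separating the pins]\label{lem:pins}
The choices can be made so that all connectors are distinct and the specification of each team is $N$-separated.
\end{lemma}

\begin{proof}
In case (II), put $N'=N$. In case (I), choose $E\subseteq\gen{A-A}$ of size $Z|N|$ and put $N'=N\cup(E-E)$. For each team, $|N'|\le Z^{2C+3}$.

Treat the triple $(y,y',w)$ in \eqref{eq:four} as one random variable. The two middle pins there are each uniform on $\mathcal M$. By \eqref{eq:sizes} and \eqref{eq:level}, the expected number of sheet pins of a team at any given point is at most $5Z^{1-C'}$. Two given pins of one quadruple are $N'$-close with probability at most $|N'|Z^{-C'}$.

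In case (II), also choose the point $y\in Y$ of every connector uniformly and independently. At any given point, the expected total number of exit pins, entry pins, and connector tails is at most $6k/k^3$. Declare it bad if two connectors have the same tail, or if two pins from different clusters of a team are $N'$-close. Each bad event involves at most two variables. For one variable, the bad events have total probability
\[
        O\Bigl(\max_{\text{teams}}|N'|\bigl(Z^{1-C'}+k^{-2}\bigr)\Bigr)=o(1).
\]
Lemma~\ref{input:lll} settles this case.

In case (I), the same argument chooses the sheet pins so that no two in a team are $N'$-close. Write $\Delta=\gen{A-A}$. Each coset of $\Delta$ then contains at most $|\Delta|/|E|$ sheet pins of a team. Since $A\subseteq s+\Delta$, connector labels lie outside $A$ and belong to no team.

Choose the connectors one at a time. A trail repeats no arc, so each colour has at most one connector with a given label and with its tail in a given coset of $\Delta$. Earlier connectors therefore exclude at most $p$ choices of $y\in Y$. Closeness to sheet pins excludes at most $2|N||\Delta|/|E|=2|\Delta|/Z$ choices. Each coset contains at most $4Z$ connector pins of the team, so closeness to these excludes at most $8Z|N|=k^{o(1)}$ choices. By \eqref{eq:p},
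\[
        (1-2/Z)|\Delta|\ge k-O(k/\log k)>p+k^{o(1)}.
\]
A choice always remains.
\end{proof}

Apply Proposition~\ref{prop:place} to each specification. We call the resulting cables \emph{main cables}. They have three properties.

\begin{enumerate}[label=(P\arabic*)]
\item \emph{Two main-cable points of one unit are never $(\mathcal O_s-\mathcal O_s)$-close.}
Otherwise they lie on the cables of the exit and entry pins of one connector. These cables lie in different cosets of $\Delta_s+K$, whereas $\mathcal O_s\subseteq K$.

\item \emph{$F$-close main-cable points of different units in a team have no outgoing letter in common.}
The relevant pins must be a flagged pin $y+h_c$ and one of $y$ and $y+t-s$. Their difference is $h_c$ or $(h_c+s)-t$. Both lie in $F$, since $h_c,h_c+s\in\mathcal O_s$ and $0,t\in\mathcal O_t$. Thus part (i) of the proposition applies.

\item \emph{If the label of a connector lies in the set $V$ of a unit's team, or is a main or auxiliary label of a short unit, then its tail is not $F$-close to a main-cable point of that unit.}
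The label lies in that unit's group $\Delta_s+K$, so the connector belongs to a different unit. Its tail is a free pin, and part (ii) applies.
\end{enumerate}

\subsection{The starting factors}

For the colour $c$ of a long unit, let $\sigma_c$ be translation by $s$. By (P1), it contains disjoint stacks with track $\Theta_{c,0}$ over all main cables of the unit. Its cycles are the sheets.

Now fix a short unit. Give each coset of $H$ an \emph{origin}. If the coset contains a main-cable point of the unit, that point is unique by (P1) and is the origin. Otherwise the origin is the point of the coset in $\mathcal M$.

Since $H\subseteq N$, each coset contains the tail of at most one connector with label in $T\cup X$. In each coset use Lemma~\ref{lem:flexible}, translated by the origin, and avoid this connector if its label is in $T$. If there is no arc to avoid, use the same construction without the override, so that every track is present. By (P3), this is the case in every coset containing a main-cable point.

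We obtain arc-disjoint factors $\sigma_c$ whose cycles span the cosets of $H$. They avoid all connectors. Each contains disjoint stacks with track $\Theta_{c,0}$ over the main cables of the unit.

We next link the cosets that the main cables miss. Call a point of a sheet \emph{regular} if it is the origin of its coset of $H$. Sheet pins are regular. By (P1), two irregular points of one sheet differ in more than eight coordinates.

For distinct $t_1,\ldots,t_4\in X$, put $e_i=t_i-s$. Starting at a point $y$ of a sheet, the word $(t_1t_2t_3t_4)^q$ gives the points
\[
\begin{gathered}
        y+j(e_1+e_2+e_3+e_4)+v,\qquad j\in\Z_q,\\
        v\in\{0,\ e_1,\ e_2,\ e_1+e_2,\ e_1+e_2+e_3,\ e_1+e_2+e_4\}.
\end{gathered}
\]
Any two of the listed vectors $v$ agree in one of the four coordinates. So these $6q$ points are distinct and form a cable. Call it a \emph{small cable} if all its points are regular.

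\begin{lemma}[Connecting a sheet]\label{lem:sheet}
Any two regular points of a sheet are joined by a chain of intersecting small cables.
\end{lemma}

\begin{proof}
First suppose that the points are $y$ and $y+e_1$. Form two of the above cables with the same $t_1$ and disjoint triples $t_2,t_3,t_4$. They meet only in $y$ and $y+e_1$. Together they vary in only seven coordinates, so they contain at most one irregular point. One of them is therefore a small cable.

In general, join the two points by a path with steps $\pm e_i$. Its irregular points are isolated. Bypass each one by shifting its two incident steps in a third coordinate direction. The new points differ from the irregular point in one or two coordinates, so they are regular.
\end{proof}

Give each small cable an independent uniform index $j\in\{1,\ldots,M\}$. Each colour $c$ of its unit will use the stack with track $\Theta_{c,j}$ over it. We require:
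\begin{enumerate}[label=(\alph*)]
\item stacks over different small cables arising from one toral set are vertex-disjoint;
\item no such stack uses a track omitted in Lemma~\ref{lem:flexible}, or contains the tail of a connector with label in $X$.
\end{enumerate}
The stacks over one small cable have at most $6q\cdot dm\cdot8\lambda d^3$ vertices in total. For each of the $g$ units of a toral set, a vertex lies in at most one translated track, whose origin lies on at most $6qn^4$ small cables. Thus the failures of (a) involving one small cable have total probability at most
\[
        48q\lambda d^4m\cdot\frac{6gqn^4}{M}=o(1).
\]
It violates (b) with probability at most $12q/M$. By Lemma~\ref{input:lll}, both requirements can be met. These stacks are disjoint from the main stacks of their own unit, which use index $0$.

\subsection{Completion of the proof}

Fix a colour $c$. We modify $\sigma_c$ in three steps.

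\begin{enumerate}[label=\arabic*.]
\item Over each main cable of its unit, apply $\pi_v$ at the first mark of $\Theta_{c,0}$.

\item At the mark $h_c$, follow each spine from its entry pin to its exit pin for colour $c$. If $z$ precedes the exit pin on this segment and $z^+$ is the next spine point, redirect the arc leaving $z+h_c$ to $z^++h_c+s$. At the exit pin use the connector. Its head is the next entry pin plus $h_c+s$. Thus heads are permuted cyclically around each trail, and we still have a factor. If the trails have no steps, do nothing.

\item Over each main cable, marks $2,\ldots,L+1$ and marks $L+3,\ldots,2L+2$ give two intact stacks. Apply Lemma~\ref{lem:merge} to these stacks and to the stacks over the small cables.
\end{enumerate}

\noindent\emph{Hamiltonicity.}
We check that all vertices are linked before step~3. The two stacks over a main cable are linked, since step~2 changes no arc at a point off the spine. Every vertex of a path $z+\Theta_{c,0}$ over this cable lies on a cycle meeting one of the two stacks. All these vertices are therefore linked. In particular, the ends of every deleted arc are linked, so each cycle of $\sigma_c$ lies in one class.

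The connectors link all main cables in one level. For a long unit, each sheet is a cycle of $\sigma_c$. For a short unit, Lemma~\ref{lem:sheet} links the cosets of $H$ through the regular points of a sheet, and every other coset contains a main-cable point. Every sheet has a sheet pin. In both cases, then, every vertex is linked to a main cable, and two sheet pins on the same sheet link their cables. The quadruples \eqref{eq:four} link consecutive levels. Hence step~3 produces a Hamiltonian cycle.

\medskip\noindent\emph{Arc-disjointness.}
First consider arcs other than connectors. Those with main labels come from the starting factors, which are arc-disjoint. Those with auxiliary labels have distinct tails, by (a) and the disjointness of the tracks. An arc with label in $V$ has tail $z+h$, where $z$ is a main-cable point and $h\in\mathcal O_s$ is a mark, and its label is an outgoing letter at $z$. Within a unit, different colours have different tails, by (P1) and the disjointness of the tracks. For different units of a team, equal tails give different labels by (P2).

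The connectors are distinct by Lemma~\ref{lem:pins}. No other arc equals a connector with label in $V$, by (P3), or a connector with an auxiliary label, by (b). Connectors with a main label of a short unit were avoided by the starting factors. Finally, suppose that the label of a connector is the base label of a long unit. Its tail is then a pin on a spine of that unit. The first mark of that unit's track is $0$, so step~1 removed this arc from its factor.

We have constructed $p$ arc-disjoint Hamiltonian cycles. By \eqref{eq:p}, this proves Theorem~\ref{thm:main}.\qed

\section{Small outdegree and exact packings}\label{sec:exact}

The following argument alternates two pairs of paths along the cosets of a subgroup. It is similar in spirit to the lifting through a cycle factor in \cite{Park}.

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
By Theorem~\ref{thm:main}, it suffices to find two paths. Choose distinct $a,b\in S$, put $H=\gen{a,b}$, and take the two paths of Theorem~\ref{input:park}. They leave exactly two arcs unused.

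We may assume that their initial vertices are distinct and that their terminal vertices are distinct. Indeed, if both end at $\tau$, the unused arcs leave $\tau$ and enter the two initial vertices. The paths then close to arc-disjoint Hamiltonian cycles. The same holds if both start at one vertex. Since $|H|\ge3$, we can reopen the cycles at two arcs with distinct tails and distinct heads.

Let $X$ and $Y$ be the two-element sets of initial and terminal vertices. Negating all vertices and reversing all arcs gives a second pair of paths, from $-Y$ to $-X$. Every two-element set is a translate of its negative. So the initial set of either pair is a translate of the terminal set of the other.

Order the cosets of $H$ along a Hamiltonian path of the quotient, and place translates of the two pairs in them alternately. If a quotient step has label $t$, choose the next translate so that its initial set is the current terminal set plus $t$. Two distinct arcs labelled $t$ then continue the two paths.
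\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
For (i), let $n>3k$ and take
\[
        G=\Z_k\times\Z_n,
        \qquad
        S=\{(h,0):h\ne0\}\cup\{(0,1)\}.
\]
Each layer $\Z_k\times\{j\}$ is a complete digraph, joined to the next layer by $k$ arcs. Suppose that there are $k$ arc-disjoint Hamiltonian paths. Each crosses all but at most one of the $n$ gaps between layers. Hence some layer contains no initial vertex and has both adjacent gaps crossed by every path.

Each path enters and leaves this layer exactly once. So the layer contains $k$ arc-disjoint spanning paths with distinct initial vertices and distinct terminal vertices. Adding one vertex closes them into a Hamilton decomposition of the complete digraph of order $k+1$. No such decomposition exists at orders four and six \cite{BF,Tillson}.

For (ii), take
\[
        G=\Z_{k-1}\times\Z_4,
        \qquad
        S=(\Z_{k-1}\times\{2\})\cup\{s\},
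        \qquad s=(0,3).
\]
In a Hamiltonian cycle, let $x_j$ count the arcs labelled $s$ that leave $\Z_{k-1}\times\{j\}$. Counting the arcs entering layer $j+3$ gives
\[
        x_j+(k-1-x_{j+1})=k-1.
\]
Thus all $x_j$ are equal. They are positive, because $S\setminus\{s\}$ does not generate $G$. Only $k-1$ arcs labelled $s$ leave a layer, so there are at most $k-1$ arc-disjoint Hamiltonian cycles.
\end{proof}

\section*{Further directions}

The path obstruction in Proposition~\ref{prop:examples} comes from two exceptional complete digraphs. We expect that $k$ arc-disjoint Hamiltonian paths exist whenever $k$ is sufficiently large. Our method does not prove this, because it leaves most arcs of the reserved labels unused.

For cycles, the worst-case deficit lies between $1$ and $O(k/(\log k)^{1/3})$. We do not know whether it is bounded. The exponent $1/3$ comes from the extraction of toral sets, and we have not optimized it.

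\end{document}
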